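# Approximating the Optimal Maximin Share Ratio Takes Doubly Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimal maximin share (MMS) ratio of an instance is the largest fraction of their shares that all agents can receive simultaneously. Gupta and Seetharaman ruled out an FPTAS for this ratio through an inverse-polynomial gap. They asked whether a PTAS exists, and whether approximate MMS allocations face computational limits. We answer both questions.

Our main result is that, for $n$ additive agents, it is NP-hard to distinguish instances with an exact MMS allocation from instances with no $(1-c/\log n)$-MMS allocation, where $c>0$ is a constant. This holds even when all agents rank the goods identically and all values are integers of size $O(\log n)$. Under the Exponential Time Hypothesis, approximating the ratio within $1-\varepsilon$ therefore requires time $2^{2^{\Omega(1/\varepsilon)}}$. Doubly exponential time is also sufficient: the ratio capped at $1$ has a PTAS, and its value can be estimated in time $2^{2^{\operatorname{poly}(1/\varepsilon)}}$ times a fixed polynomial.

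There is no PTAS if the cap is raised, or if additive valuations are replaced by OXS valuations. Our additive results have counterparts for chores.

## 1 Introduction

Let $M$ be a set of indivisible goods, to be divided among $n$ agents with valuations $v_1,\dots,v_n$. Writing $\Pi_n(M)$ for the partitions of $M$ into $n$ bundles, the *maximin share* [Bud11] of agent $i$ is
$$\mathrm{MMS}_i=\max_{(P_1,\dots,P_n)\in\Pi_n(M)}\ \min_{j\in[n]}v_i(P_j).$$
The *ratio* of an allocation $A$ is $\min_i v_i(A_i)/\mathrm{MMS}_i$, taken over agents with positive share. An allocation of ratio at least $\alpha$ is *$\alpha$-MMS*, and a $1$-MMS allocation is an *MMS allocation*. The *optimal MMS ratio* $\lambda$ is the largest ratio of any allocation [ARSW17]. Since the fairness requirement is met at ratio $1$, we also consider the *capped ratio* $\bar\lambda=\min\{\lambda,1\}$.

Kurokawa, Procaccia, and Wang [KPW18] showed that $\lambda<1$ is possible for additive valuations. Gupta and Seetharaman [GS26] proved that deciding whether $\lambda\ge1$ is $\Delta_2^P$-complete. They also obtained hardness with a gap of $1/\operatorname{poly}(n)$, which excludes an FPTAS, and they left the existence of a PTAS open.

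The existential picture has since changed. Feige and Grinberg [FG26a] and, independently, Lin, Liu, Tao, Wu, and Zhang [LLT+26] proved that the worst-case ratio tends to $1$ as $n$ grows. Improving on Ezra and Garbuz [EG26], Feige and Grinberg [FG26b] then constructed instances with $\lambda\le 1-\Omega(1/\log n)$.

These results concern what can be promised on every instance. They leave open how well an algorithm can do on a given instance, for example one that admits an MMS allocation. The known hardness was consistent with a polynomial-time algorithm that is optimal up to an error of $n^{-\gamma}$, for some small $\gamma>0$. We show that the error must be $\Omega(1/\log n)$.

### 1.1 Our contributions

| Valuations | Quantity | Complexity | Reference |
|---|---|---|---|
| Additive | $\bar\lambda$ | NP-hard within $1-\Omega(1/\log n)$ | Theorem 1.1 |
| Additive | $\bar\lambda$ | PTAS; doubly exponential in $1/\varepsilon$ under ETH | Theorem 1.2 |
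| Additive | $\lambda$ | NP-hard within any factor below $2$ | Theorem 1.3 |
| OXS | $\bar\lambda$ | NP-hard within a constant factor | Theorem 1.4 |

*Table 1: Our results for goods.*

Logarithms are to base $2$, and $C=38400$ throughout. We have not optimized this constant. Our main theorem is the following.

**Theorem 1.1.** *Given an additive instance with $n$ agents and $10n$ goods, it is NP-hard to distinguish between the following cases:*

1. *an MMS allocation exists;*
2. *every allocation has ratio at most $1-1/(C\log n)$.*

*This holds even if the instance is identically ordered, all values are positive integers at most $C\log n$, and all agents have the same maximin share, which is given in the input.*

Thus the hardness comes neither from large numbers nor from computing the shares. The gap is optimal up to the power of $\log n$, because a loss of $O(\log\log n/\sqrt{\log n})$ is always achievable [FG26a].

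Call $z$ a *$(1-\varepsilon)$-estimate* if $(1-\varepsilon)\bar\lambda\le z\le\bar\lambda$. We write $|I|$ for the input length.

**Theorem 1.2.** *For additive goods, the following hold.*

1. *For every fixed $\varepsilon>0$, an allocation of ratio at least $(1-\varepsilon)\bar\lambda$ can be found in polynomial time.*
2. *A $(1-\varepsilon)$-estimate can be computed in time $2^{2^{O(\varepsilon^{-2}\log^2(1/\varepsilon))}}\operatorname{poly}(|I|)$.*
3. *Under ETH, there is $\delta>0$ such that neither task can be performed in time $2^{2^{\delta/\varepsilon}}\operatorname{poly}(|I|)$.*

The next two results show that both the cap and additivity are needed.

**Theorem 1.3.** *For additive goods, it is NP-hard to distinguish $\lambda\ge2$ from $\lambda=1$. Hence, unless $\mathsf P=\mathsf{NP}$, there is no PTAS for $\lambda$, or for $\min\{\lambda,\kappa\}$ with any constant $\kappa>1$.*

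**Theorem 1.4.** *For OXS valuations, there is an instance with $\lambda\le\frac23+\frac{2}{3\sqrt n}$ for every even $n$. Moreover, for some constant $\eta>0$, it is NP-hard to distinguish OXS instances with an MMS allocation from those with no $(1-\eta)$-MMS allocation.*

Theorem 9.1 gives the counterparts of Theorems 1.1–1.3 for chores.

Our additive reduction is built on the no-instance of [FG26b]. The algorithms combine the guarantees of [FG26a, LLT+26] with a dynamic program for few agents. We do not match the top exponents in parts 2 and 3 of Theorem 1.2. They would match under a worst-case loss of $O(1/\log n)$; see Section 10.

**Structure of the paper.** Sections 2–4 contain an overview, related work, and preliminaries. Section 5 presents two no-instances. We prove Theorem 1.1 in Section 6, Theorems 1.2 and 1.3 in Section 7, and Theorem 1.4 in Section 8. Section 9 treats chores.

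## 2 Technical overview

As in [GS26], we attach a hard problem to a rigid no-instance. The obstacle is precision. A reduction that encodes the source problem in item values needs polynomially large numbers, and so yields only an inverse-polynomial gap. We encode it in the ranks at which the agents' values drop, which increases the numbers by only a constant factor.

**The core.** The instance of [FG26b] has values of size $O(\log n)$ and two agent types. Its goods can be partitioned evenly in only two ways, which we call modes. In each mode, about three quarters of the bundles are acceptable to only one of the types. We choose the numbers of agents so that mode 1 is infeasible, while in mode 0 exactly $K$ agents of type 1 are left without an acceptable bundle.

**Encoding a matching.** We add six classes of *tickets*, and residues force every bundle to contain one ticket from each class. Each triple of a 3-Dimensional Matching instance is represented by an agent of type 1, who slightly prefers an initial segment of each class. She can accept an otherwise unacceptable bundle only if all six of its tickets lie in her segments.

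The classes come in three pairs, and the two segments of a pair have total length $K+1$. A rank-sum argument shows that $K$ agents can be rescued in this way exactly when their triples are disjoint.

**Constant gaps.** With OXS valuations, we make one kind of good scarce, so that some agent must go without it. She can compensate only by taking a constant fraction of the goods that the other type needs. This affects linearly many agents while losing only a constant factor in precision.

## 3 Other related work

For additive goods, the published ratio that holds for every $n$ lies between $7/9$ [HZ25] and $20/21$ [EG26]. Our results do not change these constants. A preliminary manuscript of de Haan [dH26] reports further completeness results for exact MMS existence.

Aziz et al. [ARSW17] gave an approximation scheme for the optimal ratio when $n$ is fixed. A single share can be approximated by Woeginger's PTAS [Woe97], and even in time singly exponential in $1/\varepsilon$, up to logarithmic factors in the exponent [JKV20]. Under ETH, Theorem 1.2 therefore separates approximating the shares from meeting them.

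Kulkarni, Kulkarni, and Mehta [KKM23] showed that no ratio above $2/3$ can be guaranteed for OXS valuations, to our knowledge using two agents. Theorem 1.4 shows that this barrier persists as $n$ grows, in contrast to the additive case.

## 4 Preliminaries

**Valuations.** Values are nonnegative rationals, given explicitly. An additive instance is *identically ordered* if some ordering of the items is nonincreasing for every agent. A valuation is *OXS* if the value of a bundle is the weight of a maximum matching of its goods to a set of slots. Sums of unit-demand functions on disjoint sets of goods are OXS, and these are the only OXS valuations we use.

**Source problems.** An instance of 3-Dimensional Matching (3DM) is a set $\mathcal T\subseteq[K]^3$. A *matching* is a set of triples that pairwise differ in every coordinate, and it is *perfect* if it has size $K$. An *element* is a pair consisting of a coordinate and a value in $[K]$.

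Deciding whether a perfect matching exists is NP-hard [GJ79]. We assume that $K\ge2$ and that every element occurs in a triple, so $|\mathcal T|\ge K$. The Exponential Time Hypothesis (ETH) [IP01] implies that 3SAT with $N$ variables cannot be solved in time $2^{o(N)}$.

We use the following known results.

**Fact 4.1** ([Pet94]). There is a constant $\gamma\in(0,1)$ for which it is NP-hard to distinguish 3DM instances with a perfect matching from those whose matchings all have size at most $(1-\gamma)K$. This holds even if each element occurs in at most three triples.

**Fact 4.2.** Every additive goods instance has a $\frac23$-MMS allocation [KPW18]. It also has a $\bigl(1-O(\log\log n/\sqrt{\log n})\bigr)$-MMS allocation ([FG26a]; the rate is recorded in [FG26b, Section 1.1]).

**Fact 4.3** ([LLT+26]). For every fixed $\varepsilon>0$ and all sufficiently large $n$, a $(1-\varepsilon)$-MMS allocation of additive goods can be computed in polynomial time.

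## 5 No instances for MMS allocations

### 5.1 The Feige–Grinberg core

The construction and analysis in this subsection are due to [FG26b]. We include a proof in the form that our reduction needs.

Fix $\ell\ge1$, and let $b=2^\ell$, $n=4b-2$, and $W=24\ell+17$. The set $M_{\rm core}$ consists of *coins* and *anchors*, with weights $w$.

**Coins.** Each level $k\in\{0,\dots,\ell\}$ has $3\cdot2^k$ coins of weight $8k+3$, $2\cdot2^k$ coins of weight $8k+2$, and $2^k$ coins of weight $8k+5$. We call $3$, $2$, and $5$ their *offsets*.

A coin at level $k$ has *color* $(k+1)\bmod 2$ if its offset is $3$, and color $k\bmod2$ otherwise. Thus level $k$ has $3\cdot2^k$ coins of each color, and there are $3n$ coins in all.

**Anchors.** An anchor with *demand* $s$ has weight $W-9-8s=8(3\ell+1-s)$. There are $n$ anchors:

- one *root*, with demand $0$;
- for each $k<\ell$, $3\cdot2^k$ *links* at level $k$, with demand $3k+2$;
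- $b$ *leaves*, with demand $3\ell$.

There are $3b-3$ links in total.

**Modes.** A partition of $M_{\rm core}$ into $n$ bundles has *mode* $\tau\in\{0,1\}$ if every bundle has weight $W$ and consists of one anchor and three coins, as follows.

| Anchor | Coins |
|---|---|
| root | three at level $0$, of color $1-\tau$ |
| link at level $k$ | one at level $k$ of color $\tau$, and two at level $k+1$ of color $1-\tau$ |
| leaf | three at level $\ell$, of color $\tau$ |

We name each bundle after its anchor.

**Deficits.** For $\sigma\in\{0,1\}$, the additive function $d_\sigma$ equals $1$ on coins of color $\sigma$ and $0$ on the other coins. It equals $3$ on the root, $2$ on links, and $0$ on leaves.

**Proposition 5.1.**

1. *Partitions of both modes exist. In particular, $w(M_{\rm core})=nW$.*
2. *Every partition into $n$ bundles of weight $W$ has mode $0$ or mode $1$.*
3. *In mode $\tau$, every bundle has $d_\tau=3$. The value of $d_{1-\tau}$ is $6$ on the root bundle, $4$ on link bundles, and $0$ on leaf bundles.*
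4. *Items of equal weight have equal deficits.*

*Proof.* For part 1, observe that the coins of one color at level $k$ split into $2^k$ triples, whose offsets are either all $(3,3,3)$ or all $(2,2,5)$. This supplies the root and the leaves.

The coins of color $\tau$ at level $k$ and those of color $1-\tau$ at level $k+1$ use the same offsets. If the offset is $3$, group them into $3\cdot2^k$ triples, each with one coin from level $k$. Otherwise, form $2\cdot2^k$ triples with offsets $(2;2,5)$ and $2^k$ triples with offsets $(5;2,2)$, where the first coin is from level $k$. This supplies the links. In every bundle, the offsets sum to $9$ and the levels sum to the demand, so the weight is $W$.

For part 2, note that $W\equiv1\pmod 8$ and that anchor weights are divisible by $8$. No sum of at most two offsets is $1$ modulo $8$. Hence every bundle has at least three coins, and by counting it has exactly three. Their offsets sum to a number in $[6,15]$ that is $1$ modulo $8$, so they are $(3,3,3)$ or $(2,2,5)$. These coins weigh at most $24\ell+9<W$. Thus every bundle has an anchor, and so exactly one. The levels of its coins sum to the demand of that anchor.

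The root therefore takes three level-$0$ coins of a single color, which we call $1-\tau$. Suppose inductively that the root and the links below level $k$ use exactly the coins below level $k$ and the level-$k$ coins of color $1-\tau$.

Each link at level $k$ has demand less than $3(k+1)$, so it needs a level-$k$ coin. Exactly $3\cdot2^k$ such coins remain, so each link takes exactly one, of color $\tau$. Its other two coins must be at level $k+1$, and their offsets force color $1-\tau$. These links use all coins of that level and color, which completes the induction. The leaves take the remaining coins.

Part 3 follows from the table. For part 4, the weight of an item determines whether it is a coin or an anchor, and it determines its level and offset, or its demand. ∎

### 5.2 An OXS core

There are $n-1$ *hubs*, forming a set $H$, and two further sets $Y_A,Y_B$ of $n$ goods each. Fix a nonempty set $Z\subseteq Y_B$. Let $\chi_X(S)$ be $1$ if $S$ meets $X$, and $0$ otherwise. The two agent types have valuations
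$$v_A(S)=\tfrac23\chi_H(S)+\tfrac13\chi_{Y_A}(S)+\tfrac23\cdot\frac{|S\cap Z|}{|Z|},$$
$$v_B(S)=\tfrac23\chi_H(S)+\tfrac13\chi_{Y_B}(S)+\tfrac23\cdot\frac{|S\cap Y_A|}{n}.$$

**Proposition 5.2.** *Both types have maximin share $1$. If $Z=Y_B$ and there are $n/2$ agents of each type, then $\lambda\le\frac23+\frac2{3\sqrt n}$.*

*Proof.* Type $A$ can pair each hub with a good of $Y_A$, and put the last good of $Y_A$ together with $Z$. All $n$ bundles then have value $1$. In any partition, the bundle values sum to at most $\frac23(n-1)+\frac n3+\frac23=n$. Hence her share is $1$. The argument for type $B$ is the same.

Suppose that every agent receives at least $\frac23+\delta$, where $\delta>0$. Some agent has no hub, and by symmetry she has type $A$. She holds at least $(\frac12+\frac32\delta)n$ goods of $Y_B$. Thus at least $\frac32\delta n$ agents of type $B$ hold no good of $Y_B$. Each of them needs at least $\frac32\delta n$ goods of $Y_A$. It follows that $(\frac32\delta n)^2\le n$, which gives the bound. ∎

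## 6 Gap hardness for additive goods

Let $\mathcal T\subseteq[K]^3$ be an instance of 3DM. Take the core of Section 5.1, where $b$ is the smallest power of two with $b\ge|\mathcal T|+2$. Then
$$3b-2-K>b\qquad\text{and}\qquad 3(K+1)<4b-2=n.\tag{6.1}$$

### 6.1 Construction

**Agents.** There are $3b-2-K$ agents of type $0$ and $b+K$ agents of type $1$. For every $t\in\mathcal T$, we designate a distinct agent of type $1$ as the *selector* of $t$.

**Goods.** We add six classes of *tickets* to $M_{\rm core}$, namely $Q_j^+$ and $Q_j^-$ for $j\in[3]$. Each class has $n$ tickets, with ranks $1,\dots,n$. The resulting set $M$ has $10n$ goods.

The *base weight* of a core good $g$ is $\omega(g)=64w(g)$. Tickets in the six classes have base weights $1,2,4,8,16,32$, respectively. Let $\Omega=64W+63$.

**Valuations.** For each $j\in[3]$, the selector of $t=(t_1,t_2,t_3)$ *likes*

- the tickets of rank at most $t_j$ in $Q_j^+$, and
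- the tickets of rank at most $K+1-t_j$ in $Q_j^-$.

She thus likes $3(K+1)$ tickets. The other agents like none.

For an agent $i$ of type $\sigma$, define the *penalty*
$$\pi_i(g)=\begin{cases}6\,d_\sigma(g),&g\in M_{\rm core},\\0,&g\text{ is a ticket that }i\text{ likes},\\1,&g\text{ is any other ticket.}\end{cases}$$
We extend $\omega$ and $\pi_i$ additively, and set
$$v_i=25\,\omega-\pi_i,\qquad \mu=25\,\Omega-24.$$

**Observation 6.1.** *We have $\omega(M)=n\Omega$. For every agent $i$, we have $24n-n<\pi_i(M)\le24n$.*

*Proof.* By Proposition 5.1, the core has base weight $64nW$ and total penalty $18n$. The tickets have base weight $63n$. Their total penalty is $6n$ minus the number of liked tickets, and that number is less than $n$ by (6.1). ∎

### 6.2 Analysis

We first compute the shares.

**Lemma 6.2.** *Every agent has maximin share $\mu$.*

*Proof.* Let agent $i$ have type $\sigma$. Take a core partition of mode $\sigma$, and add one ticket of each class to every bundle. Each bundle has base weight $\Omega$ and penalty at most $6\cdot3+6=24$. Hence $\mathrm{MMS}_i\ge\mu$.

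By Observation 6.1, $v_i(M)<n(\mu+1)$. Since values are integers, $\mathrm{MMS}_i\le\mu$. ∎

We next describe all MMS allocations.

**Lemma 6.3.** *An allocation $A$ is an MMS allocation if and only if*
$$\omega(A_i)=\Omega\quad\text{and}\quad\pi_i(A_i)\le24\qquad\text{for every agent }i.\tag{6.2}$$
*In this case, every bundle has exactly one ticket of each class, and the core goods are partitioned in mode $0$ or mode $1$.*

*Proof.* A bundle of base weight at most $\Omega-1$ has value at most $25\Omega-25<\mu$. Since $\omega(M)=n\Omega$, every bundle of an MMS allocation has base weight exactly $\Omega$. For such a bundle, $v_i(A_i)\ge\mu$ is equivalent to $\pi_i(A_i)\le24$. This proves the equivalence.

Now assume (6.2). We show by induction on $q=0,\dots,5$ that every bundle has exactly one ticket of base weight $2^q$. Remove from a bundle its tickets of smaller base weight. The rest weighs $64W+64-2^q$, which is an odd multiple of $2^q$. Every remaining good outside the class in question has base weight divisible by $2^{q+1}$. Hence the bundle has an odd number of tickets from this class. The class has $n$ tickets, so each bundle has exactly one.

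The core part of each bundle thus has $w$-weight $W$, and Proposition 5.1 applies. ∎

**Lemma 6.4.** *The constructed instance has an MMS allocation if and only if $\mathcal T$ has a perfect matching.*

*Proof.* Suppose that $\mathcal T$ has a perfect matching. We partition the core in mode $0$ and allocate it as follows.

- Each of the $K$ selectors of the matching receives a link bundle. For each $j$, the selector of $t$ also receives the ticket of rank $t_j$ in $Q_j^+$ and the ticket of rank $K+1-t_j$ in $Q_j^-$. No ticket is used twice, because the triples form a matching. Her penalty is $6\cdot4=24$.
- The other $b$ agents of type $1$ receive the leaf bundles.
- The $3b-2-K$ agents of type $0$ receive the remaining bundles.

The last two groups receive the remaining tickets, one of each class per agent. Their penalties are at most $6$ and exactly $24$, respectively. Thus (6.2) holds.

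Conversely, consider an MMS allocation. Suppose that its core partition has mode $1$. An agent of type $0$ pays a penalty of $6$ for her tickets, so her core bundle must have $d_0\le3$. Only the $b$ leaf bundles qualify. By (6.1), there are more than $b$ agents of type $0$, a contradiction.

The mode is therefore $0$. Among the $b+K$ agents of type $1$, at least $K$ do not hold a leaf bundle. Choose a set $S$ of exactly $K$ such agents. Each already pays at least $24$ for her core goods, so she must like all six of her tickets. In particular, she is a selector. Write $t(i)$ for the triple of $i\in S$.

Fix $j\in[3]$, and let $r_i^+$ and $r_i^-$ be the ranks of the tickets of agent $i$ in $Q_j^+$ and $Q_j^-$. Then
$$r_i^+\le t_j(i)\qquad\text{and}\qquad r_i^-\le K+1-t_j(i).\tag{6.3}$$
Within each class, the $K$ ranks are distinct positive integers, so they sum to at least $K(K+1)/2$. Consequently,
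$$K(K+1)\le\sum_{i\in S}(r_i^++r_i^-)\le K(K+1).$$
All inequalities in (6.3) are therefore equalities, and the values $t_j(i)=r_i^+$ are distinct. This holds for each $j$, so the triples of $S$ form a perfect matching. ∎

*Proof of Theorem 1.1.* We have $n=O(|\mathcal T|)$, and the construction takes polynomial time. Since $n\ge2^{\ell+1}$,
$$\mu=38400\,\ell+28751\le C\log n.$$
All values are positive integers below $\mu$.

If $\mathcal T$ has a perfect matching, then an MMS allocation exists. Otherwise, Lemma 6.4 and integrality imply that every allocation gives some agent at most $\mu-1$. Its ratio is then at most $1-1/\mu\le1-1/(C\log n)$.

It remains to exhibit a common order. Sort the goods by decreasing base weight, and sort each ticket class by increasing rank. The penalty of a single good lies in $[0,18]$, so a larger base weight gives a larger value for every agent. Core goods of equal weight have equal values by Proposition 5.1. Within a ticket class, every agent likes an initial segment. Hence the order is nonincreasing for all agents. ∎

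## 7 Approximation schemes

### 7.1 Few agents

We need a scheme for few agents whose polynomial factor does not depend on $n$. We use the classical trimming method [HS76], applied along a balanced tree.

**Lemma 7.1.** *Let $u_1,\dots,u_n$ be nonnegative additive functions on $m\ge2$ items, let $t_1,\dots,t_n>0$, and let $0<\varepsilon\le\frac12$. In time $(n/\varepsilon)^{O(n)}\operatorname{poly}(|I|)$, one can either*

- *find an allocation with $u_i(A_i)\ge(1-\varepsilon)t_i$ for all $i$, or*
- *correctly report that no allocation has $u_i(A_i)\ge t_i$ for all $i$.*

*The same holds with the conditions $u_i(A_i)\le(1+\varepsilon)t_i$ and $u_i(A_i)\le t_i$, respectively.*

*Proof.* Scale so that every $t_i=1$, and round item values below $\varepsilon/(2m)$ down to zero. This changes any bundle value by at most $\varepsilon/2$. Replace item values above $1$ by $1$ in the first problem, and by $2$ in the second. Nonzero bundle values now lie in $[\varepsilon/(2m),2m]$.

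Place the items at the leaves of a binary tree of height $h=\lceil\log m\rceil$, and let $\rho=1+\varepsilon/(4h)$. At each node, we store a list of allocations of the items below it. A leaf stores all $n$ allocations of its item.

At an internal node, form all combinations of allocations from its two children. Call two combinations equivalent if, for every agent, their values are both zero or lie in the same interval $[\rho^k,\rho^{k+1})$. Keep one combination from each class.

By induction, every allocation at a node of height $j$ has a stored counterpart whose values differ by a factor of at most $\rho^j$ for every agent. Moreover, $\rho^h\le1+\varepsilon/2$. Suppose that some allocation meets the targets.

- In the first problem, its counterpart at the root has values at least $(1-\varepsilon/2)/\rho^h\ge1-\varepsilon$.
- In the second, its counterpart has modified values at most $1+\varepsilon/2$. It therefore uses no value that was replaced by $2$, and its true values are at most $1+\varepsilon$.

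It thus suffices to scan the list at the root.

There are $O(\varepsilon^{-2}\log^2m)$ intervals per agent. The running time is therefore $(O(\log m)/\varepsilon)^{4n}\operatorname{poly}(|I|)$. The claimed bound follows from $(\ln m)^{4n}\le(4n)!\,m$. ∎

**Lemma 7.2.** *An allocation of ratio at least $(1-\varepsilon)\bar\lambda$, together with a $(1-\varepsilon)$-estimate, can be computed in time $(n/\varepsilon)^{O(n)}\operatorname{poly}(|I|)$.*

*Proof.* Assume that values are integers and that $1/\varepsilon\ge4$ is an integer. An agent has share zero exactly when she values fewer than $n$ goods positively. Such agents impose no constraint. If all agents are of this kind, we take $\bar\lambda=1$.

For every other agent $i$, apply Lemma 7.1 to $n$ copies of $v_i$. Use as the common target each power of $1+\varepsilon$ in $[1,v_i(M)]$. Let $s_i$ be the value of the worst bundle in the best partition found. Then
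$$(1-2\varepsilon)\mathrm{MMS}_i\le s_i\le\mathrm{MMS}_i.$$

Now apply Lemma 7.1 to the agents with positive share, using targets $zs_i$ for each $z\in\{\varepsilon,2\varepsilon,\dots,1\}$. Take the largest $z$ for which an allocation is returned. Every $z\le\bar\lambda$ succeeds, so $z\ge\bar\lambda-\varepsilon$.

The returned allocation has ratio at least $z'=(1-\varepsilon)(1-2\varepsilon)z$, and $z'\le1$. Since $\bar\lambda\ge\frac23$, we obtain $(1-O(\varepsilon))\bar\lambda\le z'\le\bar\lambda$. Rescaling $\varepsilon$ proves the lemma. ∎

### 7.2 Any number of agents

*Proof of Theorem 1.2.* For part 1, use Fact 4.3 when $n$ is sufficiently large in terms of $\varepsilon$, and use Lemma 7.2 otherwise.

For part 2, Fact 4.2 gives a threshold $n_0=2^{O(\varepsilon^{-2}\log^2(1/\varepsilon))}$ such that $\bar\lambda\ge1-\varepsilon$ whenever $n\ge n_0$. In that case, output $1-\varepsilon$. Otherwise, Lemma 7.2 takes time
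$$(n_0/\varepsilon)^{O(n_0)}\operatorname{poly}(|I|),\tag{7.1}$$
which is within the claimed bound.

For part 3, compose the reduction from 3SAT to 3DM with that of Section 6. A formula with $N$ variables yields an instance with $n\le N^a$ agents, for an absolute constant $a$. Set $\varepsilon=1/(2\mu)$.

If the formula is satisfiable, then a $(1-\varepsilon)$-estimate is at least $1-1/(2\mu)$. Otherwise, it is at most $1-1/\mu$. An allocation as in part 1 distinguishes the cases in the same way, because the shares are known. Finally,
$$2^{2^{\delta/\varepsilon}}=2^{2^{2\delta\mu}}\le2^{n^{2C\delta}}.$$
For $\delta=1/(4Ca)$, this is at most $2^{\sqrt N}$, contradicting ETH. ∎

### 7.3 Removing the cap

We adapt the gadget of Lenstra, Shmoys, and Tardos [LST90], which Bezáková and Dani [BD05] used for max-min allocation. We add agents and goods that fix all shares at $1$.

*Proof of Theorem 1.3.* Given $\mathcal T$, let $k=|\mathcal T|$. Let $D_x$ be the number of triples with first coordinate $x$, so that $1\le D_x<k$. Create one *player* for each triple and $k$ *bystanders*, giving $n=2k$ agents. The goods are as follows, and all unspecified values are zero.

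- There are $2k$ *tokens*, each worth $1$ to every agent.
- For each element in the second or third coordinate, there is a good worth $1$ to the players whose triples contain it.
- For each $x\in[K]$, there are $D_x-1$ *large* goods, each worth $2$ to the players with first coordinate $x$.

The tokens give every agent a share of at least $1$. Her total value is less than $2n$, so her share is exactly $1$. In particular, $\lambda\ge1$.

Given a perfect matching, give each matched player her two element goods, each other player a large good, and each bystander two tokens. This shows that $\lambda\ge2$.

Conversely, suppose that $\lambda>1$. In an optimal allocation, every agent receives at least $2$, so the bystanders hold all tokens. For each $x$, some player with first coordinate $x$ has no large good, and hence holds both of her element goods. These players form a perfect matching. ∎

## 8 Constant-factor hardness for OXS valuations

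The first statement of Theorem 1.4 is Proposition 5.2. For the second, take an instance from Fact 4.1, so that $|\mathcal T|\le3K$. By taking disjoint copies, we may assume that $K>13/\gamma$. Let $\eta=\gamma/30$.

### 8.1 Construction

Use the core of Section 5.2 with $n=10K$ and $|Z|=7K$. There are $6K$ agents of type $A$ and $4K$ agents of type $B$.

Add one good for each of the $3K$ elements. For every triple, designate a distinct agent of type $B$ as its selector. Her valuation is $v_B$ plus $\frac19$ for each of the three element goods of her triple. Element goods are otherwise worthless.

### 8.2 Analysis

**Lemma 8.1.** *Every agent has maximin share $1$.*

*Proof.* By Proposition 5.2, we only need the upper bound for selectors. Suppose that a selector has a partition in which every bundle is worth more than $1$. Some bundle has no hub, and it must contain more than $n/2$ goods of $Y_A$. Each of the other $n-1$ bundles must contain a good of $Y_A$ or one of her three element goods. Thus $n-1<n/2+3$, contradicting $n\ge10$. ∎

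**Lemma 8.2.** *If $\mathcal T$ has a perfect matching, then an MMS allocation exists. If a $(1-\eta)$-MMS allocation exists, then $\mathcal T$ has a matching of size greater than $(1-\gamma)K$.*

*Proof.* Suppose that there is a perfect matching. One agent of type $A$ receives $Z$, and every other agent receives a hub. In addition, each agent of type $A$ receives a good of $Y_A$, and each matched selector receives her three element goods. The remaining $3K$ agents of type $B$ receive one good each from $Y_B\setminus Z$. Every agent obtains value at least $1$.

Now suppose that every agent obtains at least $1-\eta$. Some agent $h$ has no hub.

**Case 1: $h$ has type $B$.** She obtains at most $\frac23$ from $Y_B$ and the element goods. She therefore holds at least $(\frac12-\frac32\eta)n\ge4.5K$ goods of $Y_A$.

At least $K/2$ agents of type $A$ then have no good of $Y_A$. Each needs value at least $\frac13-\eta\ge\frac3{10}$ from $Z$. The total value of $Z$ is $\frac23$, so there are at most two such agents. This contradicts $K>13$.

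**Case 2: $h$ has type $A$.** She holds at least $(1-\frac32\eta)7K$ goods of $Z$. At most $3K+10.5\eta K$ goods of $Y_B$ remain. Hence at least $(1-10.5\eta)K$ agents of type $B$ have no good of $Y_B$.

Unless such an agent is a selector holding all three of her element goods, she needs value at least $\frac19-\eta\ge\frac7{90}$ from $Y_A$. The total value of $Y_A$ to type $B$ is $\frac23$, so at most eight agents can meet this need. The others give a matching of size at least
$$(1-0.35\gamma)K-8>(1-\gamma)K.\qquad∎$$

Lemma 8.2 and Fact 4.1 complete the proof of Theorem 1.4.

## 9 Results in the chores setting

For additive costs $c_i$, the share of agent $i$ is the minimum, over partitions into $n$ bundles, of the largest bundle cost. An agent with share zero can take all chores for free, so we assume that shares are positive. The ratio of an allocation is $\max_ic_i(A_i)/\mathrm{MMS}_i$. The optimal ratio $\lambda$ is the smallest ratio of any allocation, and $\bar\lambda=\max\{\lambda,1\}$.

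**Theorem 9.1.** *For additive chores, the following hold.*

1. *It is NP-hard to distinguish $\lambda\le1$ from $\lambda\ge1+1/(C\log n)$, under the restrictions of Theorem 1.1.*
2. *There is a PTAS for $\bar\lambda$, and its value can be approximated within $1+\varepsilon$ in time $2^{2^{\operatorname{poly}(1/\varepsilon)}}\operatorname{poly}(|I|)$. Under ETH, time $2^{2^{\delta/\varepsilon}}\operatorname{poly}(|I|)$ does not suffice, for some $\delta>0$.*
3. *It is NP-hard to distinguish $\lambda\le\frac23$ from $\lambda=1$.*

*Proof.* For part 1, take the construction of Section 6 and set
$$c_i=25\omega+\pi_i,\qquad\mu'=25\Omega+24\le C\log n.$$
The partition in Lemma 6.2 has all costs at most $\mu'$. Observation 6.1 gives $c_i(M)>n(\mu'-1)$. Hence every share equals $\mu'$.

A bundle of base weight at least $\Omega+1$ costs more than $\mu'$. Thus MMS allocations are again characterized by (6.2), and Lemma 6.4 applies. The gap follows from integrality. For a common order, sort by decreasing base weight, and sort each ticket class by decreasing rank.

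For part 2, we use three known facts. We always have $\lambda\le2$ [ARSW17]. We also have $\lambda\le1+O((\log\log n/\log n)^{1/24})$ [LLT+26]. Finally, for fixed $\varepsilon$ and sufficiently large $n$, an allocation of ratio at most $1+\varepsilon$ can be computed in polynomial time [LLT+26].

For small $n$, the second version of Lemma 7.1 gives numbers $s_i$ with $\mathrm{MMS}_i\le s_i\le(1+3\varepsilon)\mathrm{MMS}_i$, as in Lemma 7.2. Try the targets $zs_i$ for $z\in\{1,1+\varepsilon,\dots,2\}$. The smallest successful $z$ is at most $\bar\lambda+\varepsilon$. The allocation found has ratio at most $(1+\varepsilon)(1+3\varepsilon)z$, and this number is a $(1+O(\varepsilon))$-approximation of $\bar\lambda$. The arguments of Section 7.2 now give both algorithms and, using part 1, the lower bound.

For part 3, use the players, element items, and large items of Section 7.3. There are no tokens, and there are now $K$ bystanders. An element item costs $1$, and a large item costs $2$, to the players who previously valued it. All other costs are $3$.

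There are as many chores as agents, and every agent has a chore of cost $3$. Hence all shares equal $3$, and $\lambda\le1$. We have $\lambda<1$ exactly when some allocation has all costs at most $2$, in which case $\lambda\le\frac23$.

In such an allocation, the large chores go to distinct players, leaving one player for each first coordinate. These $K$ players must take the $2K$ element chores, two each, so they form a perfect matching. Conversely, a perfect matching gives such an allocation. ∎

## 10 Future directions

By (7.1), a worst-case loss of $O(1/\log n)$ would give running time $2^{2^{O(1/\varepsilon)}}\operatorname{poly}(|I|)$. The gap in Theorem 1.1 and the lower bound in Theorem 1.2 would then be optimal up to constants. A recent preprint [Epi26] addresses a loss of this order for an epistemic groupwise variant of MMS. We have not relied on it.

Two questions remain. Is the leading constant of the computational gap the same as that of the existential gap? And for OXS or gross substitutes valuations, is $2/3$ the exact limit of the worst-case ratio as the number of agents grows?
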